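\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ul}{\underline}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Downward solitons of arbitrary slope]{Classification of entire downward translating solitons in Minkowski space without a slope bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire spacelike downward translating solitons of the forced mean curvature flow in Minkowski space, assuming no uniform bound on slope or curvature. Such a soliton is convex if and only if it lies below no null hyperplane. In general, the lower envelope of the null hyperplanes above it is its horizon. Apart from one borderline class, we determine which horizons occur and classify the solitons with a given horizon: they correspond to the finite measures on an explicit subset of the sphere, together with at most one maximal solution. We also find the blow-down of every soliton. It may be neither convex nor concave.
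\end{abstract}

\maketitle

\section{Introduction}

Let $\R^{n,1}$, $n\ge2$, carry the metric $\sum_{i\le n}dx_i^2-dx_{n+1}^2$. The graph $\Sigma$ of a function $u$ on $\R^n$ is \emph{spacelike} if $|Du|<1$, and \emph{strictly spacelike} if $\sup|Du|<1$. The mean curvature flow of spacelike graphs with a forcing term was studied by Ecker and Huisken \cite{EH} and by Aarons \cite{Aar}. We consider its downward translating solitons,
\begin{equation}\label{eq}
H=\operatorname{div}\left(\frac{Du}{\sqrt{1-|Du|^2}}\right)=C-\frac1{\sqrt{1-|Du|^2}},\qquad C>1.
\end{equation}
Unless a domain is named, a \emph{solution} is a smooth spacelike solution on all of $\R^n$. We write
\[
r=|x|,\qquad \alpha=\sqrt{1-C^{-2}},\qquad k=C^2/2,\qquad \lambda=k\alpha .
\]

Affine functions of slope $\alpha$ are solutions, and Ju, Lu and Jian \cite{JLJ} found the radial one. Spruck and Xiao proved the following.

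\begin{theorem}[\cite{SX}]\label{SX}
A strictly spacelike solution is convex and has bounded second fundamental form. For each $g\in C^2(S^{n-1})$ there is such a solution with
\begin{equation}\label{old}
u=\alpha r-\frac{n-1}{C^2}\log r+g(x/r)+o(1)\quad\text{as }r\to\infty.
\end{equation}
\end{theorem}

They also proved a splitting theorem, and left open which cones occur as blow-downs. The existence statement was extended to the scalar curvature by Bayard \cite{Bay} and to the $\sigma_k$ curvatures by Ren, Wang and Xiao \cite{RWX}. All these solitons are strictly spacelike. For the equation without forcing, see Ding \cite{Di}.

Our aim is to describe all solutions. Call an affine function of slope one \emph{null}. Our first result gives the optimal hypothesis for convexity.

\begin{theorem}\label{A}
For a solution $u$ the following are equivalent: {\rm(i)} $u$ lies below no null function; {\rm(ii)} $\Sigma$ is strictly spacelike; {\rm(iii)} $\Sigma$ is convex; {\rm(iv)} $H\ge0$, that is, $|Du|\le\alpha$; {\rm(v)} $\Sigma$ is complete.
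\end{theorem}

Many solutions fail these conditions. To describe them, call a function of the form
\[
W(x)=\inf_{p\in S^{n-1}}\big(p\cdot x+\varphi(p)\big)
\]
a \emph{horizon}, where $\varphi:S^{n-1}\to\R\cup\{+\infty\}$ is lower semicontinuous. We allow $W\equiv+\infty$. The horizon $W_u$ of a $1$-Lipschitz function $u$ is the infimum of the null functions above $u$. It corresponds to $\varphi(p)=\lim_{t\to\infty}(u(-tp)+t)$, the trace of $u$ at past null infinity. Given a horizon, set
\begin{gather*}
E=\{\varphi<\infty\},\qquad m=\dist(0,\conv E),\\
\Theta=\{\theta\in S^{n-1}:p\cdot\theta\ge\alpha\text{ for all }p\in E\},
\end{gather*}
with $m=\infty$ if $E$ is empty. When $m>\alpha$ we introduce the convex domain $\Omega$ and its inner part $\Omega^*$,
\[
\Omega=\{W-W(0)+1>\alpha r\},\qquad \Omega^*=\{W-W(0)+1\ge\alpha r+r^{0.45}\}.
\]
Both are $\R^n$ if $W\equiv\infty$. Let $\mathbf B_t$ be a Brownian motion. For $\theta$ in the dense subset $\Theta^\circ=\{\theta:\inf_Ep\cdot\theta>\alpha\}$ of $\Theta$, put
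\[
\pi_\theta(x)=\mathbb P\big(x+\sqrt2\,\mathbf B_t+2\lambda t\theta\in\Omega\ \ \forall t\ge0\big),\qquad
h_\theta(x)=e^{\lambda\theta\cdot x}\frac{\pi_\theta(x)}{\pi_\theta(0)}.
\]
We will see that $h_\theta$ extends continuously to $\theta\in\Theta$. For a finite positive Borel measure $\mu$ on $\Theta$ let $h_\mu=\int h_\theta\,d\mu(\theta)$. It solves $\Delta h=\lambda^2h$ in $\Omega$ and vanishes on $\partial\Omega$. Here is our main result.

\begin{theorem}\label{B}
Let $W$ be a horizon.

{\rm(a)} If $W$ lies below an affine function of slope at most $\alpha$, then no solution has horizon $W$. This applies if $m<\alpha$, and if $m=\alpha$ and $E$ is closed.

{\rm(b)} Let $m>\alpha$. For each nonzero finite positive measure $\mu$ on $\Theta$ there is exactly one solution $u=u_\mu$ with horizon $W$ such that, for every $N$,
\begin{equation}\label{asy}
e^{ku}=(1+o(1))\,h_\mu+O(r^{-N}e^{\lambda r})\quad\text{as }r\to\infty\text{ in }\Omega^*.
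\end{equation}
Moreover $u_\mu\le u_{\mu'}$ if and only if $\mu\le\mu'$.

{\rm(c)} Let $m>\alpha$. If $E$ has at most one point, the $u_\mu$ are all the solutions with horizon $W$. Otherwise there is exactly one more, $u_{\max}$. It is the largest one, and $W-u_{\max}$ is bounded.
\end{theorem}

The strictly spacelike solutions form the single case $W\equiv\infty$, in which $\Theta=S^{n-1}$ and $h_\theta=e^{\lambda\theta\cdot x}$. There, by Laplace's method, the measure $(\lambda/2\pi)^{(n-1)/2}e^{kg}d\theta$ gives \eqref{old} for any continuous $g$.

Theorem \ref{B} leaves out one class of horizons: those with $m=\alpha$ that lie below no affine function of slope $\alpha$. Some of these carry solutions (Remark \ref{border}), and we do not classify them. The next theorem includes them.

\begin{theorem}\label{D}
For every solution $u$ the blow-down $u_\infty(x)=\lim_{s\to\infty}u(sx)/s$ exists. If $u=u_\mu$, then
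\[
u_\infty(x)=\min\Big\{\inf_{p\in E}p\cdot x,\ \alpha\max_{\theta\in\supp\mu}\theta\cdot x\Big\}.
\]
For all other solutions, $u_\infty(x)=\inf_{p\in E}p\cdot x$.
\end{theorem}

Taking $E=\emptyset$ shows that every cone proposed in \cite{SX} occurs. If $E$ is a point and $\mu$ consists of two atoms, $u_\mu$ is neither convex nor concave.

Two ideas come from earlier work. Bonsante, Seppi and Smillie \cite{BSS} classified entire hypersurfaces of constant mean curvature by their horizons; for \eqref{eq} the horizon is only part of the data. Monneau, Roquejoffre and Roussier-Michon \cite{MRR} used the Hopf--Cole transform and measures on the sphere to construct travelling graphs in Euclidean space. See also \cite{GWZ} for a representation by measures for the Fisher--KPP equation. Here the equation degenerates near the horizon, and the main task is to show that this degeneration acts at infinity as a Dirichlet condition on $\partial\Omega$.

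The paper is organized as follows. In section \ref{s2} we bound the slope in terms of the distance to the horizon and prove Theorems \ref{A} and \ref{B}(a). Section \ref{s3} contains the estimates at infinity and section \ref{s4} the linear theory. In section \ref{s5} we attach a measure to a solution and prove uniqueness. In section \ref{s6} we construct the solutions, and in section \ref{s7} we prove Theorem \ref{D}.

\section{No horizon implies convex}\label{s2}

Let $w=\sqrt{1-|Du|^2}$, $V=1/w$ and $a^{ij}=\delta_{ij}+V^2u_iu_j$. Then \eqref{eq} reads
\[
Q[u]:=a^{ij}u_{ij}+1-Cw=0 .
\]
Subsolutions have $Q\ge0$ and supersolutions $Q\le0$. As $Q$ involves only derivatives, the comparison principle and the strong maximum principle hold \cite{GT}. The letters $K$ and $c$ denote positive constants that may change from line to line.

Let $X=(x,u)$ and $\nu=V(Du,1)$. Let $A$ be the second fundamental form, $\nabla$ the gradient on $\Sigma$, and $\cL=\Delta_\Sigma+\langle\nabla u,\nabla\,\cdot\,\rangle$. We have $\nabla u=V\nu-e_{n+1}$, $|\nabla u|^2=V^2-1$ and $\nabla V=A\nabla u$. The formulas $\Delta_\Sigma X=H\nu$ and $\Delta_\Sigma\nu=\nabla H+|A|^2\nu$, with $H=C-V$, give
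\begin{equation}\label{ids}
\cL X=C\nu-e_{n+1},\qquad \cL\nu=|A|^2\nu .
\end{equation}
In particular $\cL u=CV-1$, and $\cL g=a^{ij}g_{ij}+CV\,Du\cdot Dg$ for a function $g(x)$.

The following estimate uses the method of Bartnik \cite{Bar}.

\begin{lemma}\label{grad}
Let $u$ be a solution on a closed ball $B$ centered at $x_0$, and let $0<\e\le1$. If $u(x)+|x-x_0|>u(x_0)+\e$ on $\partial B$, then $V(x_0)\le K\e^{-K}$ with $K=K(n,C)$.
\end{lemma}

\begin{proof}
Assume $x_0=0$ and $u(0)=-\e$. Put
\[
\beta=32n,\qquad T=-u,\qquad z=T^2-r^2,\qquad \zeta=\frac z{T+8\beta}.
\]
The set $\{T\ge r\}$ is compact in the interior of $B$. On it $T\le r+1$, so $\zeta\le2$. Consider a maximum point of $V\zeta^\beta$ in this set. Since $\zeta(0)\ge c\e^2$, it suffices to show that $\zeta V^2\le K$ there. So we may assume $V\ge4C$ and $\zeta(V^2-1)\ge16\beta$.

With $P=\langle X,\nu\rangle=V(T+x\cdot Du)>0$ we have
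\[
|\nabla z|^2=4(P^2-z),\quad\langle\nabla z,\nabla u\rangle=2T-2VP,\quad \cL z=-2n-2CP+2T .
\]
At the maximum point,
\begin{equation}\label{first}
\frac{A\nabla u}V=-\beta\frac{\nabla z}z-\beta\frac{\nabla u}{T+8\beta}.
\end{equation}
Take an orthonormal frame whose first vector is parallel to $\nabla u$. Pairing \eqref{first} with $\nabla u$ gives
\[
A_{11}\frac{V^2-1}V\ge-\frac{2\beta}\zeta-\frac{V^2-1}8,\qquad\text{so}\qquad A_{11}\ge-\frac V4.
\]
As $H\le-3V/4$, we get $A_{11}-H\ge\max(V/2,|A_{11}|)$. Let $Y=|\nabla V|/V$, so that $Y^2\le\sum_jA_{1j}^2$. Then
\[
\cL\log V=|A|^2-Y^2\ge\sum_{j>1}A_{1j}^2+\frac{(H-A_{11})^2}{n-1}\ge\frac{Y^2+V^2}{8n}.
\]
Also $\cL(-\log(T+8\beta))\ge0$ and $\cL z\ge-2n-C|\nabla z|-2C\sqrt z$, while $\beta|\nabla z|/z\le Y+V$ by \eqref{first}. Hence $\cL\log(V\zeta^\beta)\le0$ yields
\[
\frac{Y^2+V^2}{8n}\le\frac{(Y+V)^2}\beta+C(Y+V)+\beta\Big(\frac{2n}z+\frac{2C}{\sqrt z}\Big).
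\]
Therefore $V^2\le K(1+1/z)\le K/\zeta$.
\end{proof}

If $u$ is $1$-Lipschitz on $\R^n$ and $u(x_0)+\e<W_u(x_0)$, the boundary inequality of the lemma holds on all large balls. Indeed, $u(x)+|x-x_0|$ is nondecreasing on rays from $x_0$. If the inequality failed, we would thus have $u(x_0-tp)\le u(x_0)+\e-t$ for some unit $p$ and all $t>0$. This implies $u(x)\le u(x_0)+\e+p\cdot(x-x_0)$, a contradiction. So every solution satisfies
\begin{equation}\label{Vbd}
V\le K\min(1,W_u-u)^{-K}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{Vbd}, (i) implies (ii). By Theorem \ref{SX}, (ii) implies (iii). Clearly (iii) implies (iv), and (iv) implies (i) and (v).

Assume (v); we argue in the spirit of \cite{CQ}. By the Gauss equation, the Bakry--\'Emery tensor of $\cL$ is $\operatorname{Ric}-\nabla^2u=A^2-CA\ge-C^2/4$. The weighted Laplacian comparison theorem \cite{WW} then gives $\cL\rho^2\le K(1+\rho^2)$ in the barrier sense, where $\rho$ is the distance from a fixed point. Since $\cL V=|A|^2V$, at a maximum point of $(R^2-\rho^2)V$ with $R\ge1$ we get $(R^2-\rho^2)^2|A|^2\le KR^4$. As $V\le C+\sqrt n|A|$, this gives $(R^2-\rho^2)V\le KR^2$. Letting $R\to\infty$ proves (ii).
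\end{proof}

Next we use barriers of the kind introduced by Bartnik and Simon \cite{BS}. On an annulus $0<r_0\le r\le r_1$, and for small $\e>0$, the function
\begin{equation}\label{b}
b(r)=r-\e e^{\Lambda r}
\end{equation}
is spacelike and satisfies $a^{ij}(Db)b_{ij}\le-\Lambda/2+(n-1)/r_0$. We choose $\Lambda$ so that this is less than $-C$. Then $b$ is a supersolution and $-b$ is a subsolution.

\begin{lemma}\label{cpt}
Let $u_j\to u$ locally uniformly on $\R^n$.

{\rm(a)} If the $u_j$ are solutions on balls exhausting $\R^n$, then either $u$ is null, or $u$ is a solution and the convergence is locally smooth.

{\rm(b)} If the $u_j$ are entire solutions and $W_{u_j}\to W$ locally uniformly, where $W\equiv\infty$ is allowed, then $W_u=W$.
\end{lemma}

\begin{proof}
(a) If $u<W_u$ everywhere, Lemma \ref{grad} bounds $V$ for the $u_j$ locally uniformly, and interior estimates apply. Otherwise a null function $\ell\ge u$, with $D\ell=p$, touches $u$ at some $x_0$. Then $u=\ell$ on the ray $x_0-tp$, $t\ge0$. Suppose that $u<\ell$ at $x_0+tp$ for some $t>0$, and let $\xi=x_0-2p$. For small $\e$,
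\[
u(x)\le u(\xi)+b(|x-\xi|)+\e e^\Lambda
\]
on the spheres $|x-\xi|=1$ and $|x-\xi|=t+2$. Comparing with $u_j$ and passing to the limit, we get the same inequality at $x_0$, where it is false. So $u=\ell$ on a whole line, and the Lipschitz bound forces $u\equiv\ell$.

(b) The null functions touching $W_{u_j}$ from above at a given point subconverge if $W$ is finite, so $W_u\le W$. Suppose a null function $\ell\ge u$, with $D\ell=p$, has $\ell(x_0)+2\e<W(x_0)$. Then $W-u>2\e$ on the ray $x_0-tp$. Applying \eqref{Vbd} to $u_j$ on bounded parts of the ray, we get $u(x_0-tp)\ge u(x_0)-(1-c)t$ for all $t>0$. This contradicts $u\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Let $W_u\le\ell$ with $|D\ell|\le\alpha$, and let $x_j$ be a maximizing sequence for $u-\ell$. A subsequence of $u(x_j+\cdot)-u(x_j)$ converges to a function $U$ which is touched from above by the supersolution $D\ell\cdot x$. So $U$ is not null, and $U=D\ell\cdot x$ by the strong maximum principle. Thus $W_U\equiv\infty$. But $W_u(x_j)-u(x_j)$ is bounded, contrary to Lemma \ref{cpt}(b). Finally, each point of $\conv E$ is the gradient of an affine function above $W$, which gives the last assertion.
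\end{proof}

\begin{lemma}\label{slide}
Let $u_1,u_2$ be solutions with $u_1\le W_{u_2}$ and $0<M=\sup(u_1-u_2)<\infty$. Then there are points $x_j$ and a solution $U$ with $|DU|\le\alpha$ such that $(W_{u_2}-u_2)(x_j)\to\infty$ and
\[
u_2(x_j+\cdot)-u_2(x_j)\to U,\qquad u_1(x_j+\cdot)-u_2(x_j)\to U+M .
\]
\end{lemma}

\begin{proof}
Take a maximizing sequence along which these translates converge, to $U$ and $U_1$, and along which their horizons converge. Then $U_1\le U+M$ with equality at $0$, and $U_1\le W_U$. Since $W_U(0)>U(0)$, $U$ is not null, and so neither is $U_1$. By the strong maximum principle $U_1=U+M$. Hence $W_U+M\le W_U$, that is, $W_U\equiv\infty$. Now apply Lemma \ref{cpt}(b) and Theorem \ref{A}.
\end{proof}

As a consequence, every solution satisfies
\begin{equation}\label{gauss}
Du\in\conv\big(\overline E\cup\overline B_\alpha\big).
\end{equation}
To see this, let $\omega$ be a unit vector, $t>0$ and $s=\max(\alpha,\sup_Ep\cdot\omega)$. Then $u_1=u(\cdot+t\omega)-ts$ lies below $W_u$. If $M=\sup(u_1-u)$ were positive, the lemma would give $U(\cdot+t\omega)-U=ts+M>t\alpha$, which is impossible. So $\partial_\omega u\le s$.

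\section{Estimates at infinity}\label{s3}

Besides $Q$ we use the operator $Q_0[U]=\Delta U+k(|DU|^2-\alpha^2)$, for which
\begin{equation}\label{HC}
(\Delta-\lambda^2)e^{kU}=ke^{kU}Q_0[U].
\end{equation}
Let $\psi_N=\alpha r-\alpha N\log(1+r/N)$. Then $0\le D^2\psi_N\le I/(r+N)$ and $\alpha-\psi_N'=\alpha N/(r+N)$. So there is $N_0=N_0(n,C)\ge n/\lambda$ with
\begin{equation}\label{psi}
Q[\psi_N],\ Q_0[\psi_N]\le-\frac1{r+N}\qquad(N\ge N_0).
\end{equation}
By comparison, every solution satisfies
\begin{equation}\label{out}
\max_{|y-x|=t}u(y)\ge u(x)+\psi_{N_0}(t).
\end{equation}

In sections \ref{s3}--\ref{s5} we assume $m>\alpha$. We fix a unit vector $e$ and $\sigma\in(0,1]$ with
\[
p\cdot e\ge\alpha+\sigma\quad\text{for all }p\in E,
\]
and we let constants depend on $\sigma$. The functions $d=W-\alpha r$ and $W-q\cdot x$, for $|q|=\alpha$, are concave and $2$-Lipschitz, and they increase at rate at least $\sigma$ in the direction $e$. If $W\equiv\infty$, all lower bounds on them below hold trivially.

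Let $u$ be a solution with horizon $W$. Given a unit vector $\theta$, put
\[
q=\alpha\theta,\qquad v=u-q\cdot x,\qquad\eta=Dv,\qquad\gamma=CV(1-q\cdot Du).
\]
By \eqref{ids}, $\cL v=\gamma-1$ and $\cL\gamma=|A|^2\gamma$. Where $V$ is bounded, $c|\eta|^2\le\gamma-1\le K|\eta|^2$. For $\rho\ge1$ let
\[
Z_\rho(x_0)=\{x_0+t\theta+y:\ y\perp\theta,\ |t|\le\rho^2,\ |y|\le\rho\},\qquad\zeta_0=1-\frac{t^2}{\rho^4}-\frac{|y|^2}{\rho^2}.
\]
At points of $Z_\rho$ where $V$ is bounded, $\zeta=\zeta_0$ satisfies
\begin{equation}\label{cut}
|\nabla\zeta|\le K/\rho,\qquad|\cL\zeta|\le K(\rho^{-2}+|\eta|/\rho).
\end{equation}

\begin{lemma}\label{growth}
There are $K_0,L_0$, depending only on $n,C,\sigma$, such that $W(x_0)-u(x_0)\ge K_0$ implies
\[
u(x)\le u(x_0)+\alpha|x-x_0|+L_0\log(2+|x-x_0|)\quad\text{on }\R^n.
\]
\end{lemma}

\begin{proof}
We first prove an inequality of Li--Yau type \cite{LY}: if $\rho\ge1$ and
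\begin{equation}\label{room}
W-q\cdot x\ge v(x_1)+\rho\quad\text{on }Z_\rho(x_1),
\end{equation}
then
\begin{equation}\label{LY}
\partial_\theta v+c|Dv|^2\le K\rho^{-2}\quad\text{at }x_1 .
\end{equation}
Let $\zeta=\zeta_0-4(v-v(x_1))^2/\rho^2$. Where $\zeta>0$ we have $W-u\ge1/2$, so $V\le K$ and \eqref{cut} holds. Let $\Phi=3C(V-C)-(\gamma-1)$. Since $\gamma\le2CV$, at points where $\Phi,\zeta>0$,
\[
\cL\Phi=|A|^2(3CV-\gamma)\ge\frac{(V-C)^2}n\ge c(\Phi+|\eta|^2)^2 .
\]
At a positive maximum of $\zeta^2\Phi$ on $\{\zeta\ge0\}$ we therefore have
\[
c(\Phi+|\eta|^2)\le\frac K{\rho^2\zeta^2}+\frac{K|\eta|}{\rho\zeta}.
\]
Hence $\Phi(x_1)\le K\rho^{-2}$. Now $\Phi/V=3C-C(1-q\cdot Du)-(3C^2-1)w$ is a uniformly convex function of $Du$. It vanishes at $q$, with gradient $3C^3q$. This proves \eqref{LY}.

Assume $x_0=0$ and $u(0)=0$, and suppose $v(R\theta)>K_0+L\log(2+R)$ for some $R,\theta$, with $L$ to be chosen. Let $t_0=16/\sigma^2$. We take $K_0\ge4t_0$, so that $R>2t_0$. For $t_0\le t\le R-t_0$ put
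\[
s=\min(t,R-t)^{1/2},\qquad x(t)=t\theta+se,\qquad\rho=\sigma s/4.
\]
By concavity along $[0,R\theta]$,
\[
W-q\cdot x\ge K_0+\frac t{2R}L\log(2+R)+2\rho\quad\text{on }Z_\rho(x(t)).
\]
As long as \eqref{room} holds at $x(t)$, \eqref{LY} gives $\frac d{dt}v(x(t))\le K/s^2$. Hence $v(x(t))\le K_1\log(2+t)$, with $K_1$ independent of $K_0$ and $L$. Choose $L=4K_1$, and $K_0$ so large that $K_0+\sigma\sqrt t/4>K_1\log(2+t)$ for all $t$. Then \eqref{room} holds strictly, so by continuity it persists up to $t=R-t_0$. This gives $v(R\theta)\le K_1\log(2+R)+4t_0$, a contradiction.
\end{proof}

So if $W-u$ is not bounded, then after a vertical translation, and for some $L\ge1$,
\begin{equation}\label{G}
W(0)\ge0,\qquad f:=u-\alpha r\le L\log(2+r).
\end{equation}
Call a point \emph{$N$-high} if $f\ge-N\log r$ there. At other points $e^{ku}$ is negligible for our purposes.

\begin{lemma}\label{est}
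Assume \eqref{G}. There are $c_0=c_0(n,C,\sigma)>0$, and $K,R$ depending only on $n,C,\sigma,L,N$, such that at every $N$-high point $x$ with $r\ge R$:

{\rm(a)} $\partial_ef\ge-Kr^{-1/2}\log r$.

{\rm(b)} If $0.35\le\kappa\le0.49$ and $d(x)\ge\sigma r^\kappa/4$, then with $\e=r^{-\kappa}\log r$,
\begin{equation}\label{slow}
|Df|\le K\e,\qquad|f_r|+|D^2f|\le K\e^2,\qquad|f_{rr}|\le K\e^3 .
\end{equation}

{\rm(c)} If $0\le d(x)\le2r^{0.35}$, then $f(x)\le f(x+r^{0.4}e)-c_0\log r$.
\end{lemma}

We will integrate (a) and (b) along segments that start at a high point and on which the resulting loss in $f$ is $o(1)$. This is justified by continuity, using the lemma with $N+1$.

\begin{proof}
Fix $x$ and $r=|x|$. Take $\theta=x/r$ and $Z_\rho=Z_\rho(x)$ with $1\le\rho\le\sqrt r/2$. On $Z_\rho$ we have $0\le v-f\le1$, and so $\Psi:=2L\log r-v\ge1$.

We begin with a one-sided estimate of Souplet--Zhang type \cite{SZ}. If $\omega$ is a unit vector and $V\le K$ on $Z_\rho\cap\{\partial_\omega v<0\}$, then
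\begin{equation}\label{SZ}
-\partial_\omega v\le K\Psi/\rho\quad\text{on }Z_{\rho/2}.
\end{equation}
Indeed, $J=-V\partial_\omega v$ satisfies $\cL J=|A|^2J$. At a positive maximum of $\zeta_0J/\Psi$ on $\{\zeta_0\ge0\}$ we have $\nabla\log J=-\nabla\zeta_0/\zeta_0-\nabla v/\Psi$, and hence
\[
0\ge\frac{\gamma-1}\Psi+\frac{\cL\zeta_0}{\zeta_0}-2\frac{|\nabla\zeta_0|^2}{\zeta_0^2}-2\frac{\langle\nabla\zeta_0,\nabla v\rangle}{\zeta_0\Psi}
\ge\frac{c|\eta|^2}\Psi-\frac K{\rho^2\zeta_0^2}-\frac{K|\eta|}{\rho\zeta_0}.
\]
Thus $|\eta|\le K\Psi/(\rho\zeta_0)$ there, which proves \eqref{SZ}.

(a) By \eqref{gauss}, $Du=sp+(1-s)q'$ with $s\in[0,1]$, $|p|\le1$, $p\cdot e\ge\alpha+\sigma$ and $|q'|\le\alpha$. If $\partial_ev<0$, then $\partial_eu<\alpha$, so $s\le2\alpha/(2\alpha+\sigma)$ and $V\le K$. Apply \eqref{SZ} with $\omega=e$ and $\rho=\sqrt r/2$, and note that $Df(x)=Dv(x)$.

(b) For $0\le t\le r$, \eqref{out} gives a point $y_t$ with $|y_t-x|=t$ and $u(y_t)\ge\alpha(r+t)-K\log r$. By \eqref{G}, $|y_t|\ge r+t-K\log r$. It follows that
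\begin{equation}\label{yt}
|y_t-x-t\theta|^2\le Kt\log r,\qquad v(y_t)\ge-K\log r.
\end{equation}
For $t=r$, since $W\ge u$, we get $d(2x)\ge-K\sqrt{r\log r}$. Since $d$ is concave and $d(0)\ge0$,
\begin{equation}\label{dlow}
d(x+t\theta)\ge(1-|t|/r)\,d(x)-K|t|\sqrt{(\log r)/r}\qquad(|t|\le r).
\end{equation}
Let $\rho_0=\sigma r^\kappa/32$. By \eqref{dlow}, $d\ge\rho_0$ on $Z_{\rho_0}$, so $V\le K$ there. Now \eqref{SZ} applies to every $\omega$ and gives $|D\log\Psi|\le K/\rho_0$ on $Z_{\rho_0/2}$.

For $|y|\le1$ and $-1\le s\le0$ define $v_\rho(y,s)=v(x+\rho y-\rho^2s\theta)$. The gradient of $1-C\sqrt{1-|p|^2}$ at $p=q$ is $2\lambda\theta$. Hence
\begin{equation}\label{par}
2\lambda\,\partial_sv_\rho=a^{ij}\big(q+Dv_\rho/\rho\big)\,\partial_{ij}v_\rho+\rho^2G_2(Dv_\rho/\rho),
\end{equation}
where $G_2$ is smooth and $G_2(\eta)=O(|\eta|^2)$. Take $\rho=\rho_0/\log r$. By \eqref{yt} and the bound on $D\log\Psi$, we have $\Psi\le K\log r$ at all points $x+\rho y-\rho^2s\theta$. Thus $|Dv_\rho|\le K$. So \eqref{par} is uniformly parabolic, and its coefficients have bounded derivatives of each order. The interior H\"older estimate for the gradient and the Schauder estimates \cite{Lie} bound $D^2v_\rho$, $\partial_sv_\rho$ and $D\partial_sv_\rho$ at $(0,0)$. This gives \eqref{slow}, because $D^2f=D^2v-\frac\alpha r(I-\theta\otimes\theta)$ at $x$.

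(c) Let $\ell$ be a null function touching $W$ from above at $x$, and $p=D\ell$. Since $\ell(0)\ge0$, we have $r(p-q)\cdot\theta\le d(x)$. So for $r^{0.36}\le\rho\le r^{0.38}$,
\[
v_\rho(y,s)\le2d(x)+\rho\,(p-q)\cdot y .
\]
Let $M(\rho)=\max v_\rho\ge f(x)$. In the tube $|y+e/4|\le\sigma/16$ we get $v_\rho\le4r^{0.35}-\sigma\rho/8\le M(\rho)-1$. Put
\[
\beta=e^{-\Lambda(|y+e/4|^2-s)}-e^{-\Lambda/4}.
\]
For a large $\Lambda=\Lambda(n,C,\sigma)$ we have $a^{ij}\beta_{ij}-2\lambda\beta_s\ge e^{-\Lambda/4}$ on the part of $\{\beta\ge0\}$ outside the tube, whenever $I\le(a^{ij})\le2C^2I$. So for small $c$ the function $M(\rho)-c\beta$ is a strict supersolution of \eqref{par} there. It dominates $v_\rho$ in the tube and where $\beta=0$, and hence on $\{\beta\ge0\}$. Since $\beta$ has a positive lower bound for $|y|\le1/8$, $s\ge-1/64$, we obtain $M(\rho/8)\le M(\rho)-c'$. By iteration,
\[
f(x)\le M(r^{0.38})-2c_0\log r .
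\]
Let $x'$ be a point at which $v=M(r^{0.38})$, and let $\xi=r^{0.4}e$. By (a), $f(x'+\xi)\ge M(r^{0.38})-2$. By \eqref{dlow}, part (b) applies with $\kappa=0.4$ on the segment from $x'+\xi$ to $x+\xi$. There $|Df|\le K\e$ and $|\partial_\theta f|\le K\e^2$, so $f$ varies by at most $K(\e r^{0.38}+\e^2r^{0.76})=o(1)$. This proves (c).
\end{proof}

For any spacelike $U$, with $w$ and $V$ computed from $U$,
\[
Q[U]-Q_0[U]=V^2U_iU_jU_{ij}+\tfrac12(Cw-1)^2.
\]
So if a function $F$ obeys the bounds \eqref{slow}, then
\begin{equation}\label{QQ}
\begin{aligned}
Q_0[\alpha r+F]&=\Delta F+2\lambda F_r+k|DF|^2+\frac{(n-1)\alpha}r\\
&=Q[\alpha r+F]+O(\e^3).
\end{aligned}
\end{equation}
The error $\e^3$ is integrable in $r$, because $\kappa>1/3$.

\section{The linear problem}\label{s4}

Normalize $W(0)=1$ if $W$ is finite, so that $\Omega=\{d>0\}$. Let $\Gamma$ be the closed convex cone over $\Theta$. Then $d$ is nondecreasing along $\Gamma$, so $\Omega+\Gamma\subset\Omega$. Every limit of $x/r$ as $x\to\infty$ in $\Omega$ lies in $\Theta$. The set $\Theta^\circ$ lies in the interior of $\Gamma$. It contains $e$ and the direction of $\theta+se$ for all $\theta\in\Theta$ and $s>0$, so it is dense in $\Theta$.

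Let $\mathcal P$ be the set of nonnegative $h\in C(\overline\Omega)$ with $\Delta h=\lambda^2h$ in $\Omega$, $h=0$ on $\partial\Omega$, and $h\le K(1+r)^Ke^{\lambda r}$ for some $K$. We need the following representation of Martin type; compare \cite{Ig} for random walks in cones.

\begin{proposition}\label{lin}
{\rm(a)} The family $h_\theta$ extends continuously to $\theta\in\Theta$. The functions $e^{-\lambda\theta\cdot x}h_\theta$ are nondecreasing along $\Gamma$ and bounded by $K(1+r)^K$, uniformly in $\theta$.

{\rm(b)} $\mathcal P$ consists of the functions $h_\mu$.

{\rm(c)} If $h_\mu\le(1+o(1))h_{\mu'}+O(r^{-n}e^{\lambda r})$ as $r\to\infty$ in $\Omega^*$, then $\mu\le\mu'$.
\end{proposition}

\begin{proof}
Let $\theta\in\Theta^\circ$. The function $\pi_\theta$ is positive in $\Omega$, vanishes on $\partial\Omega$, and solves $\Delta\pi+2\lambda\partial_\theta\pi=0$. It is nondecreasing along $\Gamma$ and tends to $1$ as $\dist(x,\partial\Omega)\to\infty$. The inequality of Li and Yau \cite{LY} states that a positive caloric function $g$ on $B_\rho(x)\times(-\infty,0]$ satisfies $|D\log g|^2-2\partial_t\log g\le K_n\rho^{-2}$ at $(x,0)$. Apply it to $\pi_\theta(x-2\lambda t\theta)$, which is nonincreasing in $t$. We get $|D\log\pi_\theta|\le K/\dist(x,\partial\Omega)$, so $\pi_\theta(te)\le K(1+t)^K\pi_\theta(0)$. Since $te-x\in\Gamma$ for $t=2r/\sigma$, the bound in (a) holds on $\Theta^\circ$.

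Let $g_T$ be the heat kernel of $\partial_t=\Delta$ in $\R^n$, and $G_T$ the Dirichlet heat kernel of $\Omega$. We claim that
\begin{equation}\label{mixed}
\Big|\log\frac{G_T(x,y)}{G_T(0,y)}-\log\frac{G_T(x,y')}{G_T(0,y')}\Big|\le\frac{|x|\,|y-y'|}{2T}.
\end{equation}
Contraction estimates of this kind appear in \cite{CPS,KMP}. For $s>0$ let
\[
q_1(x,y)=g_s(x-y),\qquad q_{j+1}(x,y)=\int_\Omega g_s(x-z)q_j(z,y)\,dz.
\]
By Pr\'ekopa's theorem, $D_x^2\log q_j\le-I/(2js)$. Differentiating gives
\[
D_xD_y\log q_{j+1}=\frac1{2s}\operatorname{Cov}\big(z,D_y\log q_j(z,y)\big),
\]
where $z\in\Omega$ has density proportional to the integrand. The Brascamp--Lieb inequality \cite{BL} says that $\operatorname{Var}g\le\kappa^{-1}\mathbb E|Dg|^2$ for a density $e^{-\phi}$ on a convex set with $D^2\phi\ge\kappa I$. Here $\kappa=\frac1{2s}+\frac1{2js}$. By induction, $\|D_xD_y\log q_j\|\le1/(2js)$. Take $s=T/j$ and let $j\to\infty$ along powers of two. Then $q_j\to G_T$, and \eqref{mixed} follows.

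For $h\in\mathcal P$, the Feynman--Kac formula gives
\[
h(x)=e^{-\lambda^2T}\int_\Omega G_T(x,y)h(y)\,dy.
\]
Let $\nu_T$ be the image of $e^{-\lambda^2T}G_T(0,y)h(y)\,dy$ under $y\mapsto\xi=y/(2\lambda T)$. It has mass $h(0)$, and
\begin{equation}\label{rep}
h(x)=\int k_T(x,\xi)\,d\nu_T(\xi),\qquad k_T(x,\xi)=\frac{G_T(x,2\lambda T\xi)}{G_T(0,2\lambda T\xi)} .
\end{equation}
By \eqref{mixed}, $\log k_T$ is $\lambda|x|$-Lipschitz in $\xi$. We have $G_T\le g_T$ and
\begin{equation}\label{tail}
\begin{aligned}
e^{-\lambda^2T}g_T(y)e^{\lambda|y|}&=(4\pi T)^{-n/2}e^{-(|y|-2\lambda T)^2/4T},\\
e^{-\lambda^2T}g_T(y)e^{\lambda\theta\cdot y}&=g_T(y-2\lambda T\theta).
\end{aligned}
\end{equation}
So as $T\to\infty$, $\nu_T$ concentrates on $\Theta$ with Gaussian tails, and it concentrates at $\theta$ if $h=h_\theta$. Thus $k_T(x,\theta)\to h_\theta(x)$ for $\theta\in\Theta^\circ$. By the Lipschitz bound, $k_T(x,\cdot)$ converges uniformly on $\Theta$, and the limit satisfies $|\log(h_\theta/h_{\theta'})|\le\lambda r|\theta-\theta'|$. This proves (a) and shows that $h_\mu\in\mathcal P$. Taking for $\mu$ a weak limit of $\nu_T$ in \eqref{rep} proves (b). For $h=h_\mu$, (a) and \eqref{tail} give $\nu_T\to\mu$.

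For (c), we show that the part of $\nu_T$ coming from $y\notin\Omega^*$ has mass $o(1)$. By dominated convergence it suffices to take $h=h_\theta$. The density in $y$ is then
\[
g_T(y-2\lambda T\theta)\cdot\frac{G_T(0,y)}{g_T(y)}\cdot e^{-\lambda\theta\cdot y}h_\theta(y).
\]
The middle factor is the probability that a Brownian bridge from $0$ to $y$ stays in $\Omega$. So the last two factors are nondecreasing in the direction $e$. The set $\Omega\cap\{|y-2\lambda T\theta|\le\sqrt T\log T\}$ has mass $1-o(1)$. Translation by $T^{0.46}e$ maps it into $\Omega^*$ and multiplies the first factor by $1+o(1)$. Hence $\Omega^*$ has mass $1-o(1)$. Finally, by \eqref{tail}, the term $r^{-n}e^{\lambda r}$ contributes mass $o(1)$. Letting $T\to\infty$ gives $\mu\le\mu'$.
\end{proof}

\section{The horizon and the measure determine the solution}\label{s5}

We build a barrier from $u$ itself, by shifting $u$ away from the horizon. Let $\delta=1/200$, $\kappa\in\{0.4,\,0.47\}$ and $N\ge N_0$. Let $\chi(r)$ be a smooth cutoff, equal to $0$ for $r\le R_0$ and to $1$ for $r\ge2R_0$. Define $\bar u$ by
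\begin{equation}\label{bar}
\begin{gathered}
\tilde x=x+r^\kappa e,\qquad F(x)=(1-r^{-2\delta})f(\tilde x)+r^{-\delta},\\
e^{k\bar u}=\chi\,e^{k(\alpha r+F)}+\Lambda e^{k\psi_N}.
\end{gathered}
\end{equation}

\begin{lemma}\label{super}
Assume \eqref{G}. There are $R_0,\Lambda_0$, depending only on $n,C,\sigma,L,N$, such that the following holds for $\Lambda\ge\Lambda_0$. We have $u\le\bar u$ on $\R^n$. On
\[
\Omega'=\{r\le R_0\}\cup\{d\ge-\sigma r^\kappa/2\}
\]
we have $Q[\bar u]<0$, $Q_0[\bar u]<0$, and $\bar u_r\to\alpha$ uniformly as $r\to\infty$. Outside $\Omega'$ we have $\bar u>W$.
\end{lemma}

\begin{proof}
The last claim follows from $\bar u\ge\psi_N$. Let $x\in\Omega'$ with $r\ge R_0$. Then $d(\tilde x)\ge\sigma r^\kappa/2$, so $D^2u(\tilde x)$ is bounded, by \eqref{Vbd} and interior estimates.

First let $r\ge2R_0$ and $\Lambda\ge1$, and fix $N'$ large compared with $N$. If $\tilde x$ is not $N'$-high, then $e^{k(\alpha r+F-\psi_N)}$ and its first two derivatives are $O(r^{-3})$ at $x$. The claims on the derivatives of $\bar u$ then follow from \eqref{psi}.

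Suppose $\tilde x$ is $N'$-high, and put $\tilde f(x)=f(\tilde x)$ and $\e=r^{-\kappa}\log r$. We have
\[
D\tilde x=I+O(r^{\kappa-1}),\quad D^2\tilde x=O(r^{\kappa-2}),\quad\frac{\tilde x}{|\tilde x|}=\frac xr+O(r^{\kappa-1}),
\]
with $r^{\kappa-1}\le\e$ and $r^{\kappa-2}\le\e^3$. By Lemma \ref{est}(b), $\tilde f$ and $F$ obey \eqref{slow}. By \eqref{QQ} and $Q[u](\tilde x)=0$,
\[
Q_0[\alpha r+\tilde f]=O\big(\e^3+r^{\kappa-1}|D\tilde f|\big).
\]
Put $\beta=r^{-2\delta}$. Since $|\tilde f|\le K\log r$,
\begin{align*}
Q_0[\alpha r+F]&=(1-\beta)Q_0[\alpha r+\tilde f]-k\beta(1-\beta)|D\tilde f|^2\\
&\qquad-2\lambda\delta r^{-1-\delta}+O(r^{-1-2\delta}\log r)\\
&\le K\big(\e^3+r^{2\kappa-2+2\delta}+r^{-1-2\delta}\log r\big)-2\lambda\delta r^{-1-\delta}\\
&\le-\lambda\delta r^{-1-\delta}.
\end{align*}
By \eqref{HC}, $Q_0[\bar u]$ is a weighted mean of $Q_0[\alpha r+F]$ and $Q_0[\psi_N]$, so it has the same upper bound. The bounds \eqref{slow} hold for $F$ and $\psi_N-\alpha r$, and hence for $\bar u-\alpha r$. So $\bar u_r=\alpha+O(\e^2)$, and $Q[\bar u]<0$ by \eqref{QQ}.

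If $r\ge2R_0$ and $x$ is $N'$-high, then $F(x)\ge f(x)$ by Lemma \ref{est}(a). If $x$ is not $N'$-high, then $u\le\psi_N$. In both cases $u\le\bar u$. Finally, on $\Omega'\cap\{r\le2R_0\}$, the function $\bar u-k^{-1}\log\Lambda$ tends to $\psi_N$ in $C^2$ as $\Lambda\to\infty$. So all claims hold for $r\le2R_0$ when $\Lambda$ is large.
\end{proof}

\begin{proposition}\label{trace}
Normalize $W$ as in section \ref{s4} and assume \eqref{G}. Then $u$ satisfies \eqref{asy} for a unique measure $\mu$, and $\mu\ne0$. More precisely, with $\delta_1=\min(\delta,kc_0)$ and for each $N\ge N_0$,
\begin{equation}\label{quant}
|e^{ku}-h_\mu|\le Kr^{-\delta_1}e^{ku}+Ke^{k\psi_N}\quad\text{on }\Omega^*\cap\{r\ge R\},
\end{equation}
where $K,R$ depend only on $n,C,\sigma,L,N$.
\end{proposition}

\begin{proof}
Take $\kappa=0.4$ in \eqref{bar} and consider $\phi=e^{ku}-r^{-\delta_1}e^{k\bar u}$ on $\overline\Omega$. For large $\Lambda$, a point where $\phi>0$ has $r$ large and is $N'$-high, with $N'$ as above. There $F\ge f(\tilde x)$, so Lemma \ref{est}(c) shows that $d>2r^{0.35}$. By Lemma \ref{est}(b), \eqref{QQ} and Lemma \ref{super}, at such a point
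\begin{align*}
(\Delta-\lambda^2)e^{ku}&\ge-Kr^{-1.04}e^{k\bar u},\\
(\Delta-\lambda^2)(r^{-\delta_1}e^{k\bar u})&\le-\lambda\delta_1r^{-1-\delta_1}e^{k\bar u}.
\end{align*}
So $\phi_+$ is a subsolution of $\Delta-\lambda^2$ in $\Omega$ which vanishes near $\partial\Omega$, and $e^{k\bar u}\ge\phi_+$ is a supersolution. The solutions on $\Omega\cap B_j$ with boundary values $\phi_+$ increase to a solution $h$ with $\phi_+\le h\le e^{k\bar u}$. Since $\Omega$ is convex, $h$ vanishes continuously on $\partial\Omega$. Thus $h\in\mathcal P$, and $h=h_\mu$ for some $\mu$.

Let $x\in\Omega^*$ with $r$ large. If $\tilde x$ is $N'$-high, Lemma \ref{est}(b) with exponent $0.45$ gives $|f(\tilde x)-f(x)|\le Kr^{-0.05}\log r$. Otherwise $\alpha r+F\le\psi_N$. In both cases
\[
e^{k\bar u}\le(1+Kr^{-\delta})e^{ku}+2\Lambda e^{k\psi_N},
\]
and \eqref{quant} follows. By Proposition \ref{lin}(c), $\mu$ is unique and does not depend on $N$.

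Take the point of $\partial B_t$ given by \eqref{out} with $x=0$, and shift it by $t^{0.46}e$. By Lemma \ref{est}(a), for large $t$ we obtain
\begin{equation}\label{good}
y\in\Omega^*,\qquad t/2\le|y|\le2t,\qquad f(y)\ge u(0)-K(n,C)\log t .
\end{equation}
For $N$ and then $t$ large, \eqref{quant} gives $\frac12\le h_\mu(y)e^{-ku(y)}\le2$. So $\mu\ne0$.
\end{proof}

Conversely, \eqref{asy} implies that $W-u\to\infty$ along the ray $te$. So the solutions that satisfy \eqref{asy} for some $\mu$ are exactly those for which $W-u$ is not bounded.

\begin{proposition}\label{comp}
Let $u_1,u_2$ have horizon $W$ and satisfy \eqref{asy} with measures $\mu_1\le e^{kt}\mu_2$, where $t\ge0$. Then $u_1\le u_2+t$.
\end{proposition}

\begin{proof}
Let $x_0$ be any point with $W(x_0)-u_2(x_0)\ge K_0$, and move $(x_0,u_2(x_0))$ to the origin. By Lemma \ref{growth}, $u_2$ satisfies \eqref{G} with $L$ independent of $x_0$. Form $\bar u$ from $u_2$, with $\kappa=0.47$, $N=2N_0$ and $\Lambda=\Lambda_0$. We claim that
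\begin{equation}\label{below}
u_1-t\le\bar u .
\end{equation}
Put $f_i=u_i-\alpha r$, and let $x\to\infty$ through points where $u_1-t\ge\bar u$. These points are high for $u_1$, so $f_1(x)\le f_1(\tilde x)+o(1)$ by Lemma \ref{est}(a). They lie in $\Omega'$, so $d(\tilde x)\ge\sigma r^{0.47}/2$. A change of origin alters $d$ and $r$ by bounded amounts, so $\tilde x$ eventually lies in the set $\Omega^*$ of \eqref{asy}. Hence $f_1(\tilde x)-t\le f_2(\tilde x)+o(1)\le F(x)+o(1)$. This shows that $\limsup_{r\to\infty}(u_1-t-\bar u)\le0$. If \eqref{below} failed, $u_1-t-\bar u$ would have a positive maximum. At that point $\bar u<W$, so $Q[\bar u]<0$, which is impossible.

Evaluating \eqref{below} at the origin gives $u_1(x_0)-t\le u_2(x_0)+k^{-1}\log\Lambda_0$. At points where $W-u_2<K_0$ we have $u_1<u_2+K_0$. So $M=\sup(u_1-t-u_2)$ is finite.

Suppose $M>0$, and take $x_j$ and $U$ from Lemma \ref{slide}. The constants in \eqref{bar} do not depend on $x_0$. So we may put $x_0=x_j$ in \eqref{below} and pass to the limit. We get $U+M\le\bar U$, where $\bar U$ is formed from $U$ by \eqref{bar}. By \eqref{out} there are points tending to infinity at which $U\ge\psi_{N_0}$. At these points $e^{k\psi_N}=o(e^{kU})$. Also $\alpha r+F-U\to0$ there, by Lemma \ref{est}(b) with exponent $0.49$, which applies since $W_U\equiv\infty$. So $\bar U-U\to0$ along these points, a contradiction.
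\end{proof}

\section{Construction of solutions}\label{s6}

\begin{lemma}\label{dir}
Let $B$ be a closed ball and let $g$ be smooth on $B$ with $|Dg|<1$. Then there is a solution on $B$ that equals $g$ on $\partial B$.
\end{lemma}

\begin{proof}
We use the continuity method for $a^{ij}u_{ij}=t(Cw-1)$ with boundary values $tg$, $0\le t\le1$. By the standard theory \cite{GT} it suffices to bound $V$. For $t>0$ the equation is a dilation of \eqref{eq}, so by \eqref{ids} the maximum of $V$ is attained on $\partial B$.

At $x_0\in\partial B$ we follow \cite{BS}. The function $b$ of \eqref{b} is a supersolution for every $t$. Let $\omega$ be the inward unit vector for which $b'(\rho)\omega$ and $tDg(x_0)$ have the same tangential part. Then $x_0-\rho\omega\notin B$. With $y=x-x_0$, we claim that
\[
b(|y+\rho\omega|)-b(\rho)\ge tg(x)-tg(x_0)\quad\text{on }\partial B
\]
if $\rho$, and then $\e$, are small. For small $|y|$, the vector $y$ makes a definite angle with $\pm\omega$. So $|y+\rho\omega|-\rho-\omega\cdot y\ge c|y|^2/(\rho+|y|)$, which dominates the $O(|y|^2)$ errors. For the other $y$, use $|y+\rho\omega|-\rho\ge|y|-2\rho$ and $\max|Dg|<1$. This proves the claim. In the same way $-b$ gives a lower barrier. Hence $|Du(x_0)|\le b'(\rho)<1$, uniformly in $x_0$ and $t$.
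\end{proof}

Call a $1$-Lipschitz function $\ul u$ on $\R^n$ a \emph{lower barrier} if it is touched from below at each point by a smooth spacelike function that is a subsolution near that point. Solve the Dirichlet problem on $B_j$ with data as in Lemma \ref{dir} that are within $1/j$ of $\ul u$. The difference between such a solution and a null function has no critical point. So by comparison and Lemma \ref{cpt}, a subsequence converges to a function $u$ with
\begin{equation}\label{perron}
\ul u\le u\le W_{\ul u},
\end{equation}
which is either null or a solution. It has horizon $W_{\ul u}$, and it lies below every supersolution that lies above $\ul u$.

\begin{lemma}\label{sub}
Let $W$ be finite and $\theta\in\Theta^\circ$. There are $\tau,\e>0$ such that, for every affine $\ell$ with $D\ell=\alpha\theta$, the functions
\[
W_\tau(x)=\sup_y\Big(W(y)-\sqrt{\tau^2+|x-y|^2}\Big),\qquad
\ul u=-\frac1\e\log\big(e^{-\e W_\tau}+e^{-\e\ell}\big)
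\]
have horizon $W$, and $\ul u$ is a lower barrier. If $E$ has at least two points, $W_\tau$ is a lower barrier too.
\end{lemma}

\begin{proof}
Clearly $W-\tau\le W_\tau\le W$ and $\ul u\le W_\tau$. Along a ray $y-tp$ both functions are at least $W(y)-t-o(1)$. So a null function above either of them lies above $W$, and both have horizon $W$.

If $E$ has two or more points, $W$ lies below a spacelike affine function and the supremum is attained. So at each point $W_\tau$ is touched from below by a hyperboloid $b$. Write $p_0=Db$ and $w_0=\sqrt{1-|p_0|^2}$ at that point. Then $D^2b=-\frac{w_0}\tau(I-p_0\otimes p_0)$. Moreover $p_0\cdot\theta\ge\inf_Ep\cdot\theta>\alpha$, because $W_\tau$ inherits this rate of increase from $W$. If $E$ is one point, then $W_\tau=W$ and the same formulas hold with $b=W$.

Let $q=\alpha\theta$, and let $U$ be the function obtained from $\ul u$ by replacing $W_\tau$ with $b$. At the contact point, for some $s\in(0,1)$,
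\[
p:=DU=q+s(p_0-q),\quad D^2U=sD^2b-\e s(1-s)(p_0-q)\otimes(p_0-q).
\]
With $w^2=1-|p|^2$ we have
\[
w^2\ge sw_0^2+\frac{1-s}{C^2},\qquad 1-p\cdot p_0\le sw_0^2+2(1-s)\le2C^2w^2.
\]
Hence $a^{ij}(p)U_{ij}\ge-Ks(\tau^{-1}+\e)$. By convexity, $1-Cw\ge C^2q\cdot(p-q)\ge cs$. So $Q[U]>0$ if $\tau$ is large and $\e$ is small. The case $s=1$ gives $Q[b]>0$ for the hyperboloid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b),(c)]
Normalize $W$ as in section \ref{s4}. Uniqueness of $u_\mu$ and the statement on order follow from Propositions \ref{comp} and \ref{lin}(c).

For existence, first let $\mu$ be a finite sum of atoms at distinct points $\theta_i\in\Theta^\circ$. Then $h_\mu=\sum e^{k\ell_i}\pi_{\theta_i}$ for suitable affine $\ell_i$ with $D\ell_i=\alpha\theta_i$. Let $\ul u_i\le\ell_i$ be the lower barriers of Lemma \ref{sub}, or $\ul u_i=\ell_i$ if $W\equiv\infty$. The convex function
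\[
U=(C+1)\log\sum_ie^{\ell_i/(C+1)}
\]
is a supersolution, because
\[
a^{ij}U_{ij}\le C^2\Delta U=\frac{C^2(\alpha^2-|DU|^2)}{C+1}\le Cw-1 .
\]
So \eqref{perron} gives a solution $u$ with horizon $W$ and $\max_i\ul u_i\le u\le U$. In a small cone around $\theta_i$ we have $u=\ell_i+o(1)$ and $h_\mu=(1+o(1))e^{k\ell_i}$. Outside these cones $e^{ku}$ and $h_\mu$ are $O(e^{(\lambda-c)r})$. Thus \eqref{asy} holds.

A general $\mu\ne0$ is a weak limit of such measures $\mu_j$, and we may assume each has an atom at $e$. Let $u_{j,t}$ be the solution for $e^{kt}\mu_j$. By Proposition \ref{comp},
\begin{equation}\label{lip}
0\le u_{j,t'}-u_{j,t}\le t'-t\qquad(t\le t').
\end{equation}
The barriers show that $u_{j,t}(0)\to-\infty$ as $t\to-\infty$, and that $\lim_{t\to\infty}u_{j,t}(0)\ge W(0)-\tau$. Here $\tau$ is the constant of Lemma \ref{sub} for the direction $e$, or $0$ if $W\equiv\infty$. Choose $t_j$ with $u_{j,t_j}(0)=-K_0-\tau$. By Lemma \ref{growth} the $u_{j,t_j}$ satisfy \eqref{G} with a common $L$. By \eqref{quant} and \eqref{good} there are points $y_j$ in a fixed compact subset of $\Omega$ with
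\[
\tfrac12\le e^{kt_j}h_{\mu_j}(y_j)\,e^{-ku_{j,t_j}(y_j)}\le2.
\]
Since $h_{\mu_j}\to h_\mu>0$ locally uniformly in $\Omega$, the $t_j$ are bounded. By \eqref{lip}, the $u_{j,0}$ are locally bounded and satisfy \eqref{G} with a common $L$. By Lemma \ref{cpt}, a subsequence converges to a solution with horizon $W$. The estimate \eqref{quant} passes to the limit, so this solution is $u_\mu$. This proves (b).

By Lemma \ref{growth} and Proposition \ref{trace}, any other solution $u$ with horizon $W$ has $W-u$ bounded; in particular $E\ne\emptyset$. By Lemma \ref{slide}, such a $u$ lies above every solution with horizon $W$, so there is at most one. If $E$ has two or more points, \eqref{perron} with $\ul u=W_\tau$ provides it. If $E=\{p\}$, uniqueness would give $u(\cdot+\xi)-p\cdot\xi=u$ for all $\xi$, so that $u$ is null. Hence there is none. This proves (c).
\end{proof}

\begin{remark}\label{border}
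Solutions with $m=\alpha$ exist. Let $s=p\cdot e-\alpha$ for a unit vector $e$. On $\{|p|<1,\ s>0\}$ put
\[
\phi(p)=\Lambda\Big(\frac{1+|p|^2}s-\sqrt{1-|p|^2}\Big),\qquad\ul u(x)=\min_p\big(p\cdot x+\phi(p)\big).
\]
Then $D\ul u=p$ and $D^2\ul u=-(D^2\phi)^{-1}$ at the minimizer, and $D^2\phi\ge\Lambda(I/s+V(a^{ij}))$. Hence $a^{ij}\ul u_{ij}\ge-n\Lambda^{-1}\min(1,V^2s)$. On the other hand $1-Cw\ge C^2\alpha s$, and $1-Cw\ge1/2$ if $V\ge2C$. So $\ul u$ is a subsolution for large $\Lambda$. Now \eqref{perron} gives a solution whose set $E$ is the open cap $\{p\cdot e>\alpha\}$, with $\varphi=2\Lambda/s$.
\end{remark}

\section{The blow-down}\label{s7}

\begin{proof}[Proof of Theorem \ref{D}]
We have $W(sx)/s\to W_\infty(x):=\inf_Ep\cdot x$, which settles the case of $u_{\max}$. In the other cases let $u_\infty\le W_\infty$ be any subsequential limit of $u(sx)/s$.

By Lemma \ref{cpt} and Theorem \ref{A}, $|Du|\le\alpha+o(1)$ as $W-u\to\infty$. So $u_\infty$ is locally $\alpha$-Lipschitz in $\{u_\infty<W_\infty\}$. For $x$ in this set we claim that
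\begin{equation}\label{cone}
u_\infty(y)\le u_\infty(x)+\alpha|y-x|\quad\text{for all }y.
\end{equation}
This is clear if the right side is at least $W_\infty(y)$. Otherwise, by concavity, $W_\infty>u_\infty(x)+\alpha|\cdot-x|$ on the segment $[x,y]$, and \eqref{cone} follows by continuity along it. Letting $y=t\theta$ and $t\to\infty$ in \eqref{cone}, we see that
\begin{equation}\label{ray}
u_\infty(t\theta)=\alpha t\ \text{ for all }t>0\quad\Longrightarrow\quad u_\infty\ge\min(W_\infty,\alpha\theta\cdot x).
\end{equation}

By Theorem \ref{B} it remains to treat $m=\alpha$ and $u=u_\mu$. If $m=\alpha$, then $W_\infty\le\alpha\theta\cdot x$ for some unit $\theta$. By \eqref{out}, $u_\infty\ge\alpha t$ somewhere on $\partial B_t$, and this can only happen at $t\theta$. So \eqref{ray} gives $u_\infty=W_\infty$.

Now let $u=u_\mu$ and $S(x)=\alpha\max_{\supp\mu}\theta\cdot x$. For $\mu$-almost every $\theta$ we have $\liminf_{\rho\to0}\rho^{1-n}\mu(B_\rho(\theta))>0$. For such $\theta$ and large $t$, the point $x=t\theta+\sqrt t\,e$ lies in $\Gamma\cap\Omega^*$. Proposition \ref{lin}(a) gives
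\[
h_\mu(x)\ge\int e^{\lambda\theta'\cdot x}\,d\mu(\theta')\ge c\,t^{-(n-1)/2}e^{\lambda r}.
\]
By \eqref{asy}, $u_\infty(t\theta)=\alpha t$ for all $t>0$. These $\theta$ are dense in $\supp\mu$, so \eqref{ray} gives $u_\infty\ge\min(W_\infty,S)$.

It remains to show $u_\infty\le S$. Let $y$ be $N$-high with $|y|$ large, and let $y'=y+|y|^{0.46}e$, a point of $\Omega^*$. By Lemma \ref{est}(a), \eqref{asy} and Proposition \ref{lin}(a), there is $\theta\in\supp\mu$ with
\[
f(y)\le f(y')+1\le\alpha(\theta\cdot y'-|y'|)+K\log|y|,
\]
where $K$ does not depend on $N$. This forces $|\theta-y'/|y'||^2=O(|y|^{-1}\log|y|)$. So replacing $y'$ by $y$ changes the right side by $o(1)$, and $u(y)\le S(y)+K\log|y|$.

Given $\e>0$ and $x$ large, \eqref{out} with $t=e^{\e r}$ provides $y$ with $|y-x|=t$ and $u(x)\le u(y)-\alpha t+K\e r$. If $y$ is $N$-high, we get $u(x)\le S(x)+K\e r$. If not, we get $u(x)\le\alpha r-(N-K)\e r+1$, which is at most $S(x)$ once $N$ is large in terms of $\e$. Hence $u_\infty\le S+K\e r$ for every $\e>0$, and the proof is complete.
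\end{proof}

\end{document}
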